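# Torsion in the $L^p$-cohomology of symmetric spaces of higher rank, studied on a maximal exponential subgroup

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. Reminders on forms on a maximal exponential subgroup
3. Some properties of four families of groups
4. Study of the exponents without torsion
5. Passage from $L^p(N)$ to $L^2(N)$
6. Asymptotic study along the flats
7. Split groups
8. Appendix

## 1. Introduction

$L^p$-cohomology connects harmonic analysis, Riemannian geometry and the large-scale geometry of groups. For a Riemannian manifold $X$ and $1<p<\infty$, it is the cohomology $L^pH^*(X)$ of the complex of $L^p$ forms whose differential is $L^p$. It need not be Hausdorff, and the closure of zero is called its *torsion*. Absence of torsion in degree $k+1$ is a Poincaré inequality for $k$-forms.

Let $X=G/K$ be a symmetric space of noncompact type, of dimension $D$ and rank $r$. Two problems go back to Gromov [10, §8]: to decide when $L^pH^k(X)$ vanishes, and to decide when it is Hausdorff. We study the second.

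Borel [4] treated $p=2$. For real and complex hyperbolic spaces, torsion occurs for only finitely many $p$ (Pansu [14], Bourdon–Rémy [7]). Pansu also found whole intervals of torsion, but on negatively curved homogeneous spaces that are not symmetric.

In higher rank, Gromov predicted vanishing in degrees $<r$ and absence of torsion in degree $r$. After partial results [5, 13], the vanishing was proved by Bader, Bader, Bader and Sauer [1]; see [2] for their Hausdorffness statement for simple groups. Bourdon and Rémy treated large $p$ [6], and degree $2$ for $SL_3(\mathbb R)$ [7]. These works leave the following question open.

**Question.** For which $p$ is $L^pH^{r+1}(X)$ Hausdorff? Is the torsion of a symmetric space always confined to finitely many exponents?

Our method comes from Liu's study of the discrete series of $SU(2,1)$ [12, §§6.4–6.5]. Liu rewrites an $L^2$ complex on $G/K$ as a complex on the exponential group $AN$ and decomposes it under unitary representations. This gives first-order systems on $A$, whose solutions are sorted by their behaviour at the ends. We follow the same three steps. There is no Plancherel formula for $p\neq2$, but we show that absence of torsion would itself allow the passage to unitary representations of $N$. The equations on $A$ then give a contradiction.

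Write $2\rho=\sum c_j\alpha_j$ in terms of the simple restricted roots, and put
$$p_-=\min_j c_j,\qquad p_+=\max_j c_j .$$
Our results are the following.

1) (Theorem 6.5) For the four families below, **$L^pH^{r+1}(X)$ is non-Hausdorff if and only if $p_-\le p\le p_+$.**

| $G$ | $p_-$ | $p_+$ |
|---|---|---|
| $SL_n(\mathbb R)$, $n\ge6$ | $n-1$ | $\lfloor n^2/4\rfloor$ |
| $SL_n(\mathbb C)$, $n\ge4$ | $2(n-1)$ | $2\lfloor n^2/4\rfloor$ |
| $SO_0(s,r)$, $s>r\ge3$ | $s+r-2$ | $r(s-1)$ |
| $SU(s,r)$, $s>r\ge2$ | $2(s+r-1)$ | $2rs$ |

2) (Theorem 7.2) Let $G$ be split and simple, not of type $A_1$, $A_2$ or $A_4$. Then $L^pH^{r+1}(X)$ is non-Hausdorff on an interval with right end $p_+$. The smallest example is the six-dimensional Siegel space, in degree $3$, for $3<p<4$.

3) (Theorem 4.2) For every $X$, the space $L^pH^{r+1}(X)$ is Hausdorff if $p<p_-$ and zero if $p>p_+$. For $SL_3(\mathbb R)/SO(3)$ there is no torsion in any degree when $p\ne2$.

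**Remarks.** To our knowledge, no symmetric space of noncompact type was known to have torsion for infinitely many exponents. By the comparison theorems of [5, 6], the results also hold for the group $L^p$-cohomology of $G$ and of its cocompact lattices. We do not determine the torsion in all degrees, and we leave the Question undecided for other groups, such as $SL_5(\mathbb R)$ and $SL_n(\mathbb H)$.

The contracting flows of Section 4 are Pansu's [14], and the elimination of weights is Rumin's [15]. Section 5 adapts the Marcinkiewicz–Zygmund argument and transference [8] to a nonlinear choice of primitives. The example of Section 7 was suggested by the failure of Hardy inequalities on tube domains [3].

## 2. Reminders on forms on a maximal exponential subgroup

Let $G=NAK$, with positive restricted roots $\alpha$ of multiplicity $m_\alpha$. Let $H_1,\dots,H_r$ be the basis of $\mathfrak a$ dual to the simple roots. For $\mu\in\mathfrak a^*$ put $\mu_j=\mu(H_j)$, and write $\mu\le\mu'$ if $\mu_j\le\mu'_j$ for all $j$. We set
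$$\theta=2\rho/p,\qquad \theta_j=c_j/p,\qquad 1/p+1/p'=1 .$$
Forms are complex-valued, and $\lesssim$ denotes inequality up to a constant.

**Coordinates.** We identify $X$ with $S=NA$, and write $(x,a)$ for $x\exp a$, where $x\in N$ and $a\in\mathfrak a$. The origin is $o$, and the volume is $e^{-2\rho(a)}dx\,da$.

Choose a basis $(Y_l)$ of $\mathfrak n$ made of root vectors, with roots $\beta_l$ of nondecreasing height. Let $(\varepsilon^l)$ be the dual left-invariant forms on $N$. The forms $e^{-\beta_l(a)}\varepsilon^l$ and $d\alpha_j$ are a left-invariant coframe of $S$. Give $\varepsilon^l$ the *weight* $\beta_l$ and $d\alpha_j$ the weight $0$. Then
$$d=d_{\mathfrak a}+d_0+\sum_l\varepsilon^l\wedge Y_l, \tag{2.1}$$
where $d_{\mathfrak a}$ differentiates in $a$, and $d_0$ is the Lie algebra differential of $\Lambda\mathfrak n^*$. The first two terms preserve weights and the last raises them.

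Let $\Omega_p$ be the complex defining $L^pH^*(X)$. Let $\mathcal W\subset\Omega_p$ consist of the forms whose coefficients in the invariant coframe have all their left-invariant derivatives in $L^p$.

**Regularization.** Let $R\omega$ be the average of the pull-backs of $\omega$ by right translations of $S$, against a smooth probability density supported near $1$. The operator $R$ commutes with $d$ and with the left translations $L_x$, and it maps $\Omega_p$ into $\mathcal W$. Each left-invariant derivative of $R\omega$, of any order $\geq 0$, is $\lesssim\mathcal M|\omega|$, where
$$\mathcal MF(z)=\int_{|\log y|\le1,\ |b|\le1}F(z\,y\exp b)\,dy\,db\qquad(y\in N,\ b\in\mathfrak a).$$
Cartan's formula gives $R-1=dQ+Qd$ with $Q$ bounded on $L^p$. Moreover $|Q\omega(z)|$ is controlled by the supremum of $|\omega|$ on a ball of fixed radius about $z$.

**Duality** (see [9]). Since $X$ is complete, the operators $d$ on $L^p$ and on $L^{p'}$ are adjoint up to sign. Hence the Hausdorff quotients of $L^pH^k$ and $L^{p'}H^{D-k}$ are dual. By the closed range theorem, $L^pH^{k+1}$ is Hausdorff if and only if $L^{p'}H^{D-k}$ is.

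**Kostant's theorem** [11]. Choose simple roots of $\mathfrak g_{\mathbb C}$, each restricting on $\mathfrak a$ to $0$ or to some $\alpha_j$. Every weight of $H^l(\mathfrak n)$ is the restriction to $\mathfrak a$ of
$$\gamma_1+s_{\gamma_1}\gamma_2+\dots+s_{\gamma_1}\cdots s_{\gamma_{l-1}}\gamma_l$$
for some sequence $\gamma_1,\dots,\gamma_l$ of these simple roots.

**Lemma 2.1.** *Let $\mu$ be a weight of $H^l(\mathfrak n)$. If $l<r$, some $\mu_j$ is $0$. If $l=r$, some $\mu_j$ is at most $1$.*

*Proof.* If $\alpha_j$ is the restriction of no $\gamma_k$, then $\mu_j=0$. If there is no such $j$, then $l=r$ and each $\alpha_j$ occurs exactly once. The restriction of $\gamma_r$ then has coefficient $1$ in $\mu$. ∎

## 3. Some properties of four families of groups

In this section $G$ belongs to the table of the introduction. It is defined over $\mathbb F=\mathbb R$ or $\mathbb C$, and $m=\dim_{\mathbb R}\mathbb F$.

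For $SL_n(\mathbb F)$ the roots are the $e_j-e_k$, of multiplicity $m$, and $c_j=mj(n-j)$. We put $i=\lfloor n/2\rfloor$.

For the other two families, the roots $e_j\pm e_k$, $e_j$, $2e_j$ have multiplicities $m$, $m(s-r)$, $m-1$. We get $c_j=j(s+r-j-1)$ if $m=1$, and $c_j=2j(s+r-j)$ if $m=2$. We put $i=r$, so that $\alpha_i=e_r$.

In all cases $p_-=c_1>4$ and $p_+=c_i\ge8$.

### 3.1 A point of the Weyl polytope

Let $P$ be the convex hull of the Weyl orbit of $\rho$, and put
$$\lambda_p=(1-4/p)\rho+2\alpha_i .$$

**Proposition 3.1.** *For $4\le p<p_+$, the point $\lambda_p$ is interior to $P$. For $p=p_+$ it lies in the relative interior of a face of codimension one.*

*Proof.* Since $\lambda_p$ is affine in $1/p$, it suffices to treat $p=4$ and $p=p_+$.

The support function of $P$ is $\frac12\sum m_\alpha|\alpha(a)|$. We claim that
$$\sum m_\alpha|\alpha(a)|\ge p_-|\alpha_i(a)| .$$
This is the triangle inequality. In type $A$, pair $e_i-e_k$ with $e_{i+1}-e_k$. In the other types, pair $e_k-e_r$ with $e_k+e_r$. Then add the multiples of $\alpha_i$. As $p_->4$, the point $\lambda_4=2\alpha_i$ is interior.

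Let $p=p_+$. Then $\lambda_p(H_i)=\rho(H_i)$. The face of $P$ in this hyperplane is a translate of a product of one or two permutohedra
$$P_k=\operatorname{conv}(\mathfrak S_k\rho_k)\subset\mathbb R^k/\mathbb R(1,\dots,1),\qquad \rho_k=m\Big(\frac{k-1}2,\dots,-\frac{k-1}2\Big).$$
Here $k\in\{i,n-i\}$ in type $A$ and $k=r$ otherwise, so $mk\ge3$. Up to a symmetry of $P_k$, the component of $\lambda_p$ is $\tau\rho_k+2e_k$, with $\tau=1-4/p$.

The point $\rho_k+mk\,e_k$ is a vertex of $P_k$. The point $\frac{mk}2e_k$ is the barycentre of a face, and $0$ is interior. So for $0\le t<1$ the point
$$\tau(\rho_k+tmk\,e_k)+(1-\tau)\,t\frac{mk}2e_k=\tau\rho_k+t\,mk(1-2/p)\,e_k$$
is interior to $P_k$. Since $mk(1-2/p)\ge9/4>2$, the component of $\lambda_p$ is of this form. ∎

### 3.2 A closed form of degree $r$

**Proposition 3.2.** *There is a smooth closed $r$-form $\omega$ on $X$ such that:*

(a) *$|\omega(z)|\lesssim e^{-c\,\mathrm{dist}(o,z)}$ for some $c>0$;*

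(b) *$\int_{B(o,T)}|\omega|^p=O(T^2)$ for every $p\ge p_-$;*

(c) *the integral of $\omega$ over some maximal flat is nonzero.*

*Proof.* In polar coordinates, with $a$ dominant, the volume density is $\lesssim e^{2\rho(a)}$.

*The groups $SO_0(s,r)$ and $SU(s,r)$.* Realize $X$ as the set of $Z\in M_{s\times r}(\mathbb F)$ with $Z^*Z<1$, and take
$$\omega=dZ_{11}\wedge\dots\wedge dZ_{1r}.$$
The unit tangent vectors at $Z$ are $(1-ZZ^*)^{1/2}E(1-Z^*Z)^{1/2}$ with $|E|=1$. The singular values of $Z$ are $\tanh a_j$. Therefore
$$|\omega|\lesssim\det(1-Z^*Z)^{1/2}\lesssim e^{-(a_1+\dots+a_r)} .$$
The coefficient of $a_1$ in $2\rho(a)$ is $p_-$, and the other coefficients are smaller. This proves (a) and (b).

For $k\in SO(s)$, the matrices $k\binom{\operatorname{diag}(t)}{0}$ with $t\in(-1,1)^r$ form a flat. The integral of $\omega$ over it is $2^rk_{11}\cdots k_{1r}$, which gives (c).

*The groups $SL_n(\mathbb F)$.* Realize $X$ as the positive Hermitian matrices $g$ of determinant $1$. For $v\ne0$ put
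$$\Phi_v(g)=gv/\langle gv,v\rangle .$$
This map takes values in the affine hyperplane $\{w:\sum w_j\bar v_j=1\}$.

Let $\kappa$ be the contraction of $dw_1\wedge\dots\wedge dw_n$ with the Euler field. If $\mathbb F=\mathbb C$, let $\chi=1$. If $\mathbb F=\mathbb R$, let $\chi\in C_c^\infty(\mathbb R^n)$ equal $1$ on a large ball. On each hyperplane, $\chi\kappa$ has top degree (holomorphic top degree if $\mathbb F=\mathbb C$), so it is closed there. Put
$$\omega=\int_{|v|=1}\phi(v)\,\Phi_v^*(\chi\kappa)\,dv,$$
where $\phi\ge0$ is a smooth bump function concentrated near $n^{-1/2}(1,\dots,1)$.

In the coordinates $w_j\bar v_j$, the map $\Phi_v$ sends the diagonal flat diffeomorphically onto the open standard simplex. The integral of $\Phi_v^*(\chi\kappa)$ over this flat is thus a fixed nonzero constant times $\prod\bar v_j^{-1}$. This gives (c).

For $h\in G$ we have $\Phi_v(hgh^*)=h\Phi_{h^*v}(g)$. As $\kappa$ is invariant and homogeneous of degree $n$, it follows that
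$$|\Phi_v^*\kappa|(g)=C\langle gv,v\rangle^{-n/2}.$$
Let $e^{2a_1}\ge\dots\ge e^{2a_n}$ be the eigenvalues of $g$, and work in an eigenbasis. For $t\in\mathbb Z$, consider the unit vectors $v$ with $e^{2t}\le\langle gv,v\rangle<e^{2t+2}$ and $\chi(\Phi_v(g))\ne0$. They satisfy $|v_j|^m\lesssim e^{2(t-a_j)}$. For $m=2$ this follows from the bound on $\langle gv,v\rangle$, and for $m=1$ from $|\Phi_v(g)|\lesssim1$.

These vectors therefore have measure $\lesssim\prod\min(1,e^{2(t-a_j)})$. Since $e^{-nt}=\prod e^{a_j-t}$, we obtain
$$|\omega(g)|\lesssim\sum_{t\in\mathbb Z}e^{-\sum_j|a_j-t|}.$$
Now add the inequalities $|a_j-t|+|a_k-t|\ge a_j-a_k$, keeping the excess for the pairs $(1,2)$ and $(n-1,n)$. This gives
$$(n-1)\sum_j|a_j-t|\ge\sum_{j<k}(a_j-a_k)+|a_2-t|+|a_{n-1}-t| .$$
Hence $|\omega(g)|\lesssim e^{-2\rho(a)/p_-}e^{-c(a_2-a_{n-1})}$, which proves (a) and (b). ∎

## 4. Study of the exponents without torsion

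In this section and the next, $X$ is arbitrary.

**Proposition 4.1.** *Suppose that for $l\ge k-r$ no weight $\mu$ of $H^l(\mathfrak n)$ satisfies $\mu\le\theta$. Then $L^pH^k(X)=0$.*

*Proof.* We first remove the weights $\le\theta$ algebraically, and then treat the others by integrating along $A$.

Represent a class by $\omega\in\mathcal W$. Let $\mu$ have minimal height among the weights $\le\theta$ occurring in $\omega$. By (2.1), $(d_{\mathfrak a}+d_0)\omega_\mu=0$.

The part of $\omega_\mu$ of highest degree in $\mathfrak n^*$ is $d_0$-closed, and that degree is at least $k-r$. By hypothesis this part equals $d_0\beta$, with $\beta\in\mathcal W$ of weight $\mu$. Subtracting $d\beta$ lowers that degree, and otherwise changes only weights $>\mu$. After finitely many steps, no weight $\le\theta$ occurs in $\omega$.

For nonempty $J\subset\{1,\dots,r\}$, let $\Omega_J\subset\Omega_p$ consist of the forms all of whose weights satisfy $\mu_j>\theta_j$ for every $j\in J$. It is a subcomplex by (2.1). Put $\mathcal W_J=\Omega_J\cap\mathcal W$. We now have $\omega\in\sum_j\mathcal W_{\{j\}}$.

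Fix $j\in J$, and let $T_t(x,a)=(x,a+tH_j)$. The operator $T_t^*$ multiplies the $L^p$ norm of a form of weight $\mu$ by $e^{-t(\mu_j-\theta_j)}$. So
$$-\int_0^\infty T_t^*\,\iota_{H_j}\,dt$$
converges on $\Omega_J$, and by Cartan's formula it is a contracting homotopy. Each $\Omega_J$ is therefore acyclic.

The projections onto weight components preserve $\mathcal W$. Hence the Mayer–Vietoris sequence
$$\cdots\to\bigoplus_{|J|=2}\mathcal W_J\to\bigoplus_{|J|=1}\mathcal W_J\to\sum_j\mathcal W_{\{j\}}\to0$$
is exact, as one checks weight by weight. The class of $\omega$ thus comes from the total complex of the $\mathcal W_J$. The map from this total complex to $\Omega_p$ factors through the total complex of the $\Omega_J$, which is acyclic. So $\omega$ is exact in $\Omega_p$. ∎

**Theorem 4.2.**

(i) *If $p>p_+$, then $L^pH^k(X)=0$ for all $k>r$.*

(ii) *For all $p$, $L^pH^k(X)=0$ for $k<r$, and $L^pH^r(X)$ is Hausdorff.*

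(iii) *If $p<p_-$, then $L^pH^r(X)=0$, and $L^pH^{r+1}(X)$ is Hausdorff.*

*Proof.* In (i) all $\theta_j$ are $<1$, so the only weight $\le\theta$ is $0$. Apply Proposition 4.1.

Suppose next that no weight of $H^l(\mathfrak n)$ with $l\le k$ is $\ge\theta$. Poincaré duality for $\mathfrak n$ exchanges the weight $\mu$ in degree $l$ with $2\rho-\mu$ in degree $D-r-l$. Proposition 4.1 then gives $L^{p'}H^l=0$ for $l\ge D-k$. By duality, $L^pH^l=0$ for $l\le k$, and $L^pH^{k+1}$ is Hausdorff.

By Lemma 2.1 the supposition holds for $k=r-1$. It also holds for $k=r$ when all $\theta_j$ are $>1$. ∎

**Remark.** Part (ii) is the known answer to Gromov's prediction [1, 2]. For $SL_3(\mathbb R)$ we have $p_+=2$, so (i), (ii) and duality exclude all torsion for $p\ne2$.

## 5. Passage from $L^p(N)$ to $L^2(N)$

Throughout this section, $p>2$ and **we assume that $L^pH^{r+1}(X)$ is Hausdorff.** By the open mapping theorem, every $\omega\in\Omega_p^r$ then admits $\eta$ with $d\eta=d\omega$ and $\|\eta\|_p\lesssim\|d\omega\|_p$. The choice of $\eta$ need not be linear.

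**Lemma 5.1.** *For every finite family $\omega_k\in\Omega^r_p$ there are $\eta_k$ with $d\eta_k=d\omega_k$ and*
$$\Big\|\Big(\sum|\eta_k|^2\Big)^{1/2}\Big\|_p\le C\,\Big\|\Big(\sum|d\omega_k|^2\Big)^{1/2}\Big\|_p ,$$
*where $C$ does not depend on the family.*

*Proof.* For each choice of signs $\epsilon=(\epsilon_k)$, take a primitive $\eta(\epsilon)$ of $\sum\epsilon_kd\omega_k$ as above. Put $\eta_k=\mathbb E[\epsilon_k\eta(\epsilon)]$, so that $d\eta_k=d\omega_k$. The inequalities of Bessel and Jensen give, pointwise,
$$\Big(\sum|\eta_k|^2\Big)^{p/2}\le\mathbb E|\eta(\epsilon)|^p .$$
Integrate, and apply Khintchine's inequality to $\sum\epsilon_kd\omega_k$. ∎

We introduce the mixed norms
$$\|\omega\|_{p,q}^p=\int_{\mathfrak a}\big\|\,|\omega|(\cdot,a)\big\|_{L^q(N)}^p\,e^{-2\rho(a)}\,da .$$
Thus $\|\omega\|_{p,p}=\|\omega\|_p$. Let $\delta_T$ be the dilation of $N$ given by conjugation by $\exp(\log T\sum H_j)$.

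**Proposition 5.2.** *If $\omega\in\Omega_p^r$ has compact support, there is $\eta$ with*
$$d\eta=d\omega,\qquad\|\eta\|_p\le C\|d\omega\|_p,\qquad\|\eta\|_{p,2}<\infty .$$
*The constant $C$ is independent of $\omega$.*

*Proof.* Let $E_T=\delta_TE$, where $E\subset N$ is the unit cube in exponential coordinates. Choose a compact neighbourhood $C_0\subset N$ of the identity with $\operatorname{supp}\omega\subset C_0\times\mathfrak a$.

Let $\Gamma\subset E_T$ be maximal such that the sets $\gamma C_0$ are disjoint. By maximality, $E_T\subset\Gamma C_0C_0^{-1}$. Since $\operatorname{vol}(E_TE_T)/\operatorname{vol}(E_T)$ is constant, we get $\operatorname{vol}(E_TE_T)\le C_\omega|\Gamma|$.

The translates $L_{\gamma^{-1}}^*\omega$ have disjoint supports. Lemma 5.1 gives forms $\eta_\gamma$ for which $F=(\sum|\eta_\gamma|^2)^{1/2}$ satisfies $\|F\|_p\le C|\Gamma|^{1/p}\|d\omega\|_p$. Put
$$\eta^T=|\Gamma|^{-1}\sum_\gamma L_\gamma^*\eta_\gamma .$$
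Then $d\eta^T=d\omega$. Since $\sum|\eta_\gamma|^p\le F^p$, convexity gives $\|\eta^T\|_p\le C\|d\omega\|_p$. For each $a$, convexity and Hölder's inequality give
$$\int_{E_T}|\eta^T(x,a)|^2dx\le\frac1{|\Gamma|}\int_{E_TE_T}F(x,a)^2dx\le\frac{\operatorname{vol}(E_TE_T)^{1-2/p}}{|\Gamma|}\,\|F(\cdot,a)\|^2_{L^p(N)} .$$
Hence $\|1_{E_T}\eta^T\|_{p,2}\le C\,C_\omega^{1/2-1/p}\|d\omega\|_p$, uniformly in $T$.

Take for $\eta$ a weak limit of the $\eta^T$ in $L^p$. Both bounds pass to the limit by lower semicontinuity. ∎

## 6. Asymptotic study along the flats

Here $G$ is simple and $p>2$. The plan is as follows.

1) We estimate the left averages of a form.

2) We show that a closed form which is square integrable along $N$ has, after averaging, zero integral over the flats $\{x\}\times\mathfrak a$.

3) We show that a suitable average of these integrals is continuous on $L^p$.

4) We compare these two facts with Proposition 5.2.

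### 6.1 Left averages

For $f\in C_c^\infty(N)$, put $f*\omega=\int f(y)L_y^*\omega\,dy$. Let
$$\sigma(a)=\sum_{\alpha>0}m_\alpha\max(\alpha(a),0).$$

**Lemma 6.1.** *Let $q\in\{2,p\}$ and $\|\omega\|_{p,q}<\infty$. Then*
$$|f*R\omega|(x,a)\lesssim\epsilon(a)\,e^{\theta(a)-\sigma(a)/q}$$
*uniformly in $x$, where $\epsilon(a)\le\|\omega\|_{p,q}$ and $\epsilon(a)\to0$ as $a\to\infty$. For fixed $a$, the left side tends to $0$ as $x\to\infty$. The same holds with $R\omega$ replaced by a left-invariant derivative of it.*

*Proof.* By Section 2, the left side is
$$\lesssim\int_{|b|\le1}\int_Nk_{x,a}(y)\,|\omega|(y,a+b)\,dy\,db .$$
Here $k_{x,a}$ is the density of $z\,x\,e^a\nu e^{-a}$, with $z$ and $\nu$ uniformly distributed in fixed compact neighbourhoods of $1$ in $N$. Its integral is $1$, and its supremum is $\lesssim e^{-\sigma(a)}$ by Lemma 8.1. So $\|k_{x,a}\|_{q'}\lesssim e^{-\sigma(a)/q}$.

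Apply Hölder's inequality, and let $\epsilon(a)$ be the mixed norm of $\omega$ restricted to $N\times B(a,1)$. Finally, the support of $k_{x,a}$ leaves every compact set as $x\to\infty$. ∎

For an $r$-form $\omega$, we write
$$u_\omega(x)=\int_{\{x\}\times\mathfrak a}\omega$$
when the integral converges.

### 6.2 The equation on $A$

**Proposition 6.2.** *Suppose that for some $i$ the point $\lambda=(1-4/p)\rho+2\alpha_i$ is interior to $P$, or relatively interior to a face of codimension one. Let $\omega$ be a closed $r$-form with $\|\omega\|_{p,2}<\infty$. Then $u_{f*R\omega}=0$ for every $f$.*

*Proof.* Put $\Omega=f*R\omega$, a smooth closed form. For $a\ne0$,
$$\theta(a)-\sigma(a)/2=\sum m_\alpha\big(\alpha(a)/p-\max(\alpha(a),0)/2\big)<0 .$$
By Lemma 6.1 and dominated convergence, $u_\Omega$ is continuous and tends to $0$ at infinity on $N$.

Take $l$ with $\beta_l=\alpha_i$. Let $\Omega_0$ be the component of $\Omega$ containing no $\varepsilon^k$. Let $\varepsilon^l\wedge\Omega_l$ be the component containing $\varepsilon^l$ and no other $\varepsilon^k$. By (2.1), closedness gives the first-order equation
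$$d_{\mathfrak a}\Omega_l=Y_l\,\Omega_0 . \tag{6.1}$$
For the Euclidean norm on $\mathfrak a$, Lemma 6.1 gives $|\Omega_l(x,a)|\lesssim\epsilon(a)e^{-g(a)}$, where
$$2g(a)=\sigma(a)-2\theta(a)+2\alpha_i(a)=\tfrac12\sum m_\alpha|\alpha(a)|+\lambda(a).$$
The first term on the right is the support function of $P=-P$. By hypothesis, the convex piecewise linear function $g$ is therefore nonnegative, and it vanishes at most on a ray. So $\int_{|a|\le2T}e^{-g}=O(T)$.

Let $\chi_T(a)=\chi(a/T)$, where $\chi$ is smooth, equal to $1$ for $|a|\le1$, and zero for $|a|\ge2$. By (6.1),
$$\Big|Y_l\int\chi_T\Omega_0\Big|=\Big|\int d\chi_T\wedge\Omega_l\Big|\lesssim\sup_{|a|\ge T}\epsilon(a)\longrightarrow0 ,$$
uniformly in $x$. Thus $u_\Omega$ is right invariant under $\exp\mathbb RY_l$. As it tends to $0$ at infinity, it vanishes. ∎

### 6.3 A continuous functional

Let $\gamma$ be the highest restricted root, and let $Z\ne0$ lie in its root space.

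**Lemma 6.3.** *If $f=Zf_0$ with $f_0\in C_c^\infty(N)$, then $\Lambda(\omega)=u_{f*R\omega}(1)$ is a bounded functional on $L^p$ forms of degree $r$.*

*Proof.* At height $a$, the vector field $Z$ on $N$ is $e^{-\gamma(a)}$ times a left-invariant field of $S$. Apply Lemma 6.1 with $q=p$, once directly and once after integrating by parts. This gives
$$|f*R\omega|(1,a)\lesssim\|\omega\|_p\,\min(1,e^{-\gamma(a)})\,e^{(2\rho(a)-\sigma(a))/p}.$$
The function $2\rho-\sigma$ is zero on the closed dominant chamber and negative outside it. On that chamber, $\gamma$ is positive away from $0$. So the bound decays exponentially in $a$. ∎

### 6.4 Determination of the torsion in degree $r+1$

**Theorem 6.4.** *Let $p>2$ satisfy the condition on $\lambda$ in Proposition 6.2. Suppose that a smooth closed $r$-form $\omega$ has properties (a) and (c) of Proposition 3.2, and that $\int_{B(o,T)}|\omega|^p=o(T^p)$. Then $L^pH^{r+1}(X)$ is not Hausdorff.*

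*Proof.* After translating $\omega$ by an element of $G$, we may assume $u_\omega(1)\ne0$. By (a) and the inequality $\mathrm{dist}(o,(x,a))\ge|a|$, the function $u_\omega$ is continuous and tends to $0$ at infinity. It is therefore not invariant under $\exp\mathbb RZ$. So we can choose $f=Zf_0$ with $\int fu_\omega\ne0$.

The forms $R\omega$ and $Q\omega$ also decay exponentially, so Stokes' formula gives $u_{R\omega}=u_\omega$. Hence $u_{f*R\omega}(1)=\int fu_\omega\neq0$.

Let $\omega_T$ be $\omega$ multiplied by a cutoff which equals $1$ on $B(o,T)$, is supported in $B(o,2T)$, and has gradient $O(1/T)$. Then $\|d\omega_T\|_p\to0$. By dominated convergence, $\Lambda(\omega_T)\to\int fu_\omega$.

Suppose that $L^pH^{r+1}(X)$ is Hausdorff. Let $\eta_T$ be given by Proposition 5.2 applied to $\omega_T$. The form $\omega_T-\eta_T$ is closed and has finite norm $\|\cdot\|_{p,2}$. Proposition 6.2 and Lemma 6.3 give
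$$|\Lambda(\omega_T)|=|\Lambda(\eta_T)|\lesssim\|d\omega_T\|_p\longrightarrow0 ,$$
a contradiction. ∎

**Theorem 6.5.** *For the four families of Section 3, $L^pH^{r+1}(X)$ is non-Hausdorff if and only if $p_-\le p\le p_+$.*

*Proof.* In that interval we have $p>4$, and Propositions 3.1 and 3.2 supply the hypotheses of Theorem 6.4. Outside it, apply Theorem 4.2. ∎

**Remark.** By duality, $L^{p'}H^{D-r}(X)$ is non-Hausdorff for exactly the same $p$.

## 7. Split groups

Let $G$ be split and simple. We now use characters of a subgroup of $N$ to reduce the problem to a hyperbolic plane.

**Proposition 7.1.** *Let $\alpha_i$ and $\alpha_j$ be adjacent simple roots. Suppose that $c_l<p<c_i$ for all $l\ne i$, and that $p>2(c_i-c_j)$. Then $L^pH^{r+1}(X)$ is not Hausdorff.*

*Proof.* The $c_l$ are integers, so the hypotheses give
$$0<\theta_l<1<\theta_i\quad(l\ne i),\qquad 1/p\le\theta_i-\theta_j<1/2 .$$
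Below, the index $l$ always differs from $i$, and constants are independent of a large integer $M$.

*Coordinates.* Let $X_1,\dots,X_r$ be simple root vectors. Let $U\subset N$ be the normal subgroup corresponding to the roots other than $\alpha_i$. Write points of $X$ as $y\exp(tX_i)\exp a$ with $y\in U$, and put $h=e^{\alpha_i(a)}$.

Then $X=U\times\mathcal Y$ and $\mathcal Y=\mathcal H\times\mathbb R^{r-1}$, where $\mathcal H=\{(t,h)\}$ is a hyperbolic plane. We identify $\mathcal Y$ with $\{1\}\times\mathcal Y$. For $U$-invariant functions put
$$\|F\|^p=\int_{\mathcal Y}|F|^pe^{-2\rho(a)}dt\,da .$$

For $l\ne j$, let $\varphi_l(y)$ be the coefficient of $X_l$ in $\log y$. For $1\le k\le M$, let $\varphi_j=\varphi_{j,k}$ be the coefficient of $[X_i,X_j]$ minus $k$ times that of $X_j$. These are homomorphisms $U\to\mathbb R$. Let $\psi_k$ be the character $\exp(\sqrt{-1}\sum\varphi_l)$. Set
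$$\Delta_k=\big((t-k)^2+h^2\big)^{1/2},\qquad s_l=\alpha_l(a)\ \ (l\ne j),\qquad s_j=\alpha_j(a)+\log\Delta_k .$$
Computing $\operatorname{Ad}(\exp(tX_i)\exp a)$ on root vectors shows that $|d\varphi_l|\asymp e^{s_l}$ on $X$. We also have $|ds_l|\lesssim1$ and
$$e^{\theta(a)}=h^{\theta_i}\Delta_k^{-\theta_j}\prod e^{\theta_ls_l}. \tag{7.1}$$

*Test forms.* Let $\zeta_k$ be disjointly supported translates of a smooth $2$-form on $\mathcal H$ of integral $1$, with $\zeta_k$ supported near $(k,1)$. Let $\zeta'$ be the average of $M'$ such isometric copies, placed at the points $(0,10^eM^2)$ for $1\le e\le M'$. Write $\zeta_k-\zeta'=d\tau_k$ with $\tau_k$ compactly supported.

Let $\chi$ be smooth, equal to $1$ on $(-\infty,3]$ and to $0$ on $[4,\infty)$. Put
$$\omega_k=\bigwedge_l d\big(\chi(s_l)e^{\sqrt{-1}\varphi_l}\big)\wedge\tau_k .$$
This $r$-form satisfies $L_y^*\omega_k=\psi_k(y)\omega_k$. Its factor of index $l$ is $O(e^{s_l})$ and is supported in $s_l\le4$. Since $\theta_l<1$, the integrals in the $s_l$ converge, so $\omega_k$ and $d\omega_k$ have finite norm.

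By (7.1), a copy placed at $(0,L)$ contributes $\lesssim L^{\theta_j-\theta_i+1/p}\le1$ to the norm of $d\omega_k$. So $\zeta'$ contributes $\lesssim M'^{1/p-1}$, and we choose $M'$ to make this at most $1/M$. As the $\zeta_k$ have disjoint supports,
$$\Big\|\Big(\sum|d\omega_k|^2\Big)^{1/2}\Big\|\lesssim M^{1/p}.$$
Suppose that $L^pH^{r+1}(X)$ is Hausdorff. Lemma 8.2 then gives $\psi_k$-equivariant forms $\eta_k$ with $d\eta_k=d\omega_k$ and
$$\Big\|\Big(\sum|\eta_k|^2\Big)^{1/2}\Big\|\lesssim M^{1/p}. \tag{7.2}$$

*Decay.* The kernel of $R$ is smooth and $\eta_k$ is equivariant. Integrating by parts repeatedly along $U$ gives
$$|R\eta_k|\lesssim\prod(1+e^{s_l})^{-1}\,\mathcal M|\eta_k| .$$
The operator $\mathcal M$ is bounded for $\|\cdot\|$. The volume of $\mathcal Y$ is comparable to $h^{-1}dt\,da$. For $w\ge0$ on $\mathcal H$ and $F\geq0$, Hölder's inequality, (7.1) and $0<\theta_l<1$ give
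$$\int_{\mathcal Y}wF\prod(1+e^{s_l})^{-1}\,d\mathrm{vol}\lesssim\|F\,1_{w>0}\|\;\big\|w\,h^{\theta_i-1}\Delta_k^{-\theta_j}\big\|_{L^{p'}(dt\,dh/h)} . \tag{7.3}$$

*Stokes' formula.* Let $v=\chi(\sqrt{t^2+h^2}/M)$. The $\varphi_l$ vanish on $\mathcal Y$, so $\int_{\mathcal Y}v\,d\omega_k=\pm1$. For large $M$, the support of $dv$ is far from those of $\zeta_k$ and $\zeta'$, so it misses the support of $Q\,d\omega_k$. Hence
$$\pm1=\int_{\mathcal Y}v\,R\,d\omega_k=-\int_{\mathcal Y}dv\wedge R\eta_k . \tag{7.4}$$

We must check that the last equality has no boundary term. There is none as $s_l\to\pm\infty$, by (7.3). At $h=0$, take for $w$ the indicator of $\{\delta\le h\le2\delta\}\cap\operatorname{supp}v$. Since $\theta_i-\theta_j\ge1/p$, on this set
$$h^{\theta_i-1}\Delta_k^{-\theta_j}\le C_M\,(h/\Delta_k)^{\theta_i-1}\Delta_k^{-1/p'} .$$
Because $\theta_i>1$, the $L^{p'}$ norm of the right side on this set is bounded independently of $\delta$. The other factor in (7.3) tends to $0$ with $\delta$. This proves (7.4).

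*Conclusion.* On the support of $dv$ we have $|dv|\lesssim h/M$, and $\Delta_k\asymp M$ for all $k$. Sum the absolute values in (7.4) over $k$, and use Cauchy–Schwarz, (7.2) and (7.3). We get
$$M\lesssim M^{1/2}\cdot M^{1/p}\cdot M^{\theta_i-1-\theta_j+1/p'}=M^{1/2+\theta_i-\theta_j}.$$
This is false for large $M$. ∎

Inserting the coefficients of $2\rho$ for each root system, we obtain the following.

**Theorem 7.2.** *For $G$ split and simple, $L^pH^{r+1}(X)$ is non-Hausdorff for $p$ in the following intervals. The right end is always $p_+$.*

| Type | Interval |
|---|---|
| $A_{2g-1}$, $B_g$ ($g\ge2$) | $(g^2-1,\ g^2)$ |
| $C_r$ ($r\ge3$) | $(\max(8,r^2+r-6),\ r^2+r-2)$ |
| $D_r$ ($r\ge4$) | $(\max(8,r^2-r-6),\ r^2-r-2)$ |
| $G_2$ | $(8,10)$ |
| $F_4$, $E_6$ | $(30,42)$ |
| $E_7$ | $(75,96)$ |
| $E_8$ | $(220,270)$ |

The types $A_{2g}$ with $g\ge3$ are covered by Theorem 6.5.

## 8. Appendix

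### 8.1 On two-sided translates in $N$

**Lemma 8.1.** *Let $C_1,C_2\subset N$ be compact neighbourhoods of $1$, and put $C_2^a=e^aC_2e^{-a}$. Uniformly in $x,y\in N$ and $a\in\mathfrak a$,*
$$\operatorname{vol}(C_2^a\cap xC_1y)\lesssim e^{-\sigma(a)}\operatorname{vol}(C_2^a).$$
*In particular, the densities $k_{x,a}$ of Lemma 6.1 are $\lesssim e^{-\sigma(a)}$.*

*Proof.* Use exponential coordinates in the basis $(Y_l)$. The $l$-th coordinate of $xzy$ is $z_l$ plus a function of $z_1,\dots,z_{l-1}$. So on $xC_1y$, once the earlier coordinates are fixed, the $l$-th lies in an interval of bounded length. On $C_2^a$ it is $O(e^{\beta_l(a)})$.

By Fubini's theorem, the intersection has volume $\lesssim\prod\min(1,e^{\beta_l(a)})$. Divide by $\operatorname{vol}(C_2^a)\asymp\prod e^{\beta_l(a)}$. ∎

### 8.2 On the passage to characters of $U$

**Lemma 8.2.** *Keep the notation of Section 7, and assume that $L^pH^{r+1}(X)$ is Hausdorff. Let $\omega_k$ be finitely many $\psi_k$-equivariant $r$-forms such that $\omega_k$ and $d\omega_k$ have finite norm $\|\cdot\|$. Put $I=\|(\sum|d\omega_k|^2)^{1/2}\|$. Then there are $\psi_k$-equivariant forms $\eta_k$ with*
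$$d\eta_k=d\omega_k,\qquad\Big\|\Big(\sum|\eta_k|^2\Big)^{1/2}\Big\|\le CI,$$
*where $C$ is independent of the forms and of the characters.*

*Proof.* Using $U$-invariant cutoffs of small gradient and a weak limit, we may assume that the supports are compact modulo $U$.

Take a nonzero $\phi\ge0$ in $C_c^\infty(U)$, and a compact neighbourhood $E\subset U$ of its support. Put $\phi_T=\phi\circ\delta_T^{-1}$, $E_T=\delta_TE$ and $V_T=\int\phi_T$. Regard $\phi_T$ as a function on $U\times\mathcal Y$. Then $d\phi_T\to0$ uniformly on the supports of the $\omega_k$.

Lemma 5.1, applied to the forms $\phi_T\omega_k$, gives forms $\eta_k^T$ whose square function has $L^p(X)$ norm $\lesssim V_T^{1/p}(I+o(1))$. Set
$$\bar\eta_k^T=V_T^{-1}\int_{E_T}\overline{\psi_k(y)}\,L_y^*\eta_k^T\,dy .$$
On any compact set, $d\bar\eta_k^T=d\omega_k$ for large $T$. By Hölder's inequality, the square function of the $\bar\eta_k^T$ has norm $\lesssim I+o(1)$ on every slice $\{y_0\}\times\mathcal Y$.

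For fixed $y_0$, the symmetric difference of $E_T$ and $E_Ty_0$ has measure $o(V_T)$. The same estimate therefore shows that $L_{y_0}^*\bar\eta_k^T-\psi_k(y_0)\bar\eta_k^T\to0$. A weak limit in $L^p_{\rm loc}$ has the required properties. ∎
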